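\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathcal{R}_m}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[Definable relations]{On the Definable Relations of the\\
Computably Enumerable Many-One Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first order definable relations of $\Rm$, the c.e.\
many-one degrees: they are exactly the arithmetical relations that are
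invariant under automorphisms. The proof rests on a necessary and
sufficient condition for an isomorphism between principal ideals to
extend to an automorphism. It also shows that every orbit is
definable, that $\Rm$ is a prime model of finite Scott rank, and that
lying in the same orbit is a $\Sigma^0_7$ relation.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is $\Rm$, the partial order of the many-one degrees of the
c.e.\ sets. We write $w_e$ for the degree of $W_e$, $0$ for the degree
of all computable sets, $1$ for the degree of the halting set $K$, and
$\R$ for $\Rm-\{1\}$.

\begin{definition}
For tuples from $\Rm$, $\bar a\approx\bar b$ means that some
automorphism of $\Rm$ takes $\bar a$ to $\bar b$. A relation $Q$ on
$\Rm$ is \emph{invariant} iff it is closed under $\approx$. It is
\emph{arithmetical} iff
$\{(e_1,\dots,e_k):Q(w_{e_1},\dots,w_{e_k})\}$ is.
\end{definition}

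A relation definable without parameters is invariant and arithmetical.
The converse is known as the \emph{maximum definability property}. For
the c.e.\ Turing degrees, Nies, Shore and Slaman \cite{NSS} proved the
converse for relations invariant under the double jump. For the
lattice $\E$ of c.e.\ sets it is false, by Harrington and Nies
\cite{HN}. Since $\Rm$ has many automorphisms \cite{Den}, deciding the
matter for $\Rm$ means understanding its orbits. To our knowledge both
parts of the following question have been open.

\begin{question}
Does $\Rm$ have the maximum definability property? Are its orbits
definable, or even arithmetical?
\end{question}

\begin{theorem}[The Main Theorem]\label{main}
A relation on $\Rm$ is first order definable without parameters iff it
is invariant and arithmetical. Moreover, there is an $n$ such that the
orbit of every finite tuple is defined by a $\Sigma_n$ formula.
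\end{theorem}

\begin{corollary}
$\Rm$ is a prime model of its theory, and its Scott rank is finite.
\end{corollary}

\begin{proof}
A formula defining the orbit of a tuple isolates its type, and a
countable atomic model is prime. The number $n$ gives the bound on the
Scott rank.
\end{proof}

Behind Theorem~\ref{main} is an exact description of how an
automorphism can act below an incomplete degree.

\begin{definition}\label{tame}
A \emph{local isomorphism} is an order isomorphism
$\theta:[0,a]\to[0,b]$ with $a,b\in\R$. Let $E_0,E_1,\dots$ be the
standard listing of the $\Sigma^0_3$ ideals of $[0,a]$. We call
$\theta$ \emph{approximable} iff there are uniformly $\Sigma^0_3$
ideals $G_{e,j}$ of $[0,b]$ such that, for every $e$,
\[
\theta(E_e)\subseteq G_{e,j}\text{ for all }j,\quad\text{and}\quad
\theta(E_e)=G_{e,j}\text{ for some }j.
\]
It is \emph{tame} iff both $\theta$ and $\theta^{-1}$ are
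approximable.
\end{definition}

\begin{theorem}\label{auto}
A local isomorphism extends to an automorphism of $\Rm$ iff it is
tame.
\end{theorem}

\begin{theorem}\label{cones}\mbox{}
\begin{enumerate}
\item The set $\{(i,j):w_i\approx w_j\}$ is $\Sigma^0_7$. On each
$[0,a]$ with $a<1$, every automorphism has a $\Pi^0_4$ graph.
\item There are $a\approx b$ in $\R$ with no $\Delta^0_3$ isomorphism
from $[0,a]$ to $[0,b]$.
\item There are $a\not\approx b$ in $\R$ with $[0,a]\cong[0,b]$.
\end{enumerate}
\end{theorem}

\subsection{Where Is the Difficulty?}

Lachlan \cite{La72} characterized the principal ideals of $\Rm$, and
Podzorov \cite{Pod} showed that they are just the bounded distributive
semilattices with a $\Sigma^0_3$ presentation. Denisov \cite{Den}
proved that effective end extensions of a proper principal ideal can
be realized in $\Rm$. In the form given in Theorem~\ref{embed}, this
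implies that every $\Delta^0_3$ local isomorphism extends to an
automorphism. By Theorem~\ref{cones}(2) that sufficient condition does
not describe the orbits.

In the other direction, Nies \cite{Ni94,Ni98} proved that for each
$k\ge3$ the $\Sigma^0_k$ relations of a given arity which are bounded
in $\R$ are uniformly definable \emph{with parameters}. He also
interpreted arithmetic in $\Rm$ without parameters and obtained
restrictions on automorphisms. Such coding bounds the complexity of an
automorphism on each proper principal ideal. But an automorphism is an
infinite chain of local isomorphisms, and the existence of a chain is
on its face $\Sigma^1_1$ however simple the links are. In $\E$ there
are strong local bounds \cite{CH}, and yet some orbit is
$\Sigma^1_1$-complete \cite{CDH}. We will show that in $\Rm$ a local
isomorphism which can be extended for two rounds of the back-and-forth
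game can be extended forever.

\subsection{Earlier Work and What We Take from It}

The closest earlier results are those of Denisov and Nies just
described; see also \cite{Ni00}, where it is shown that $\Rm$ is not a
minimal model. Theorem~\ref{embed} is a variant of Denisov's theorem,
and Section~\ref{arith} covers special cases of Nies's results. We
include proofs of the forms we need but claim no novelty for them. The
new work is in Sections~\ref{restrict}--\ref{together}, \ref{formula}
and~\ref{sec:cones}. Pairing an extension theorem with a theorem that
restricts automorphisms is a strategy used for $\E$ by Cholak and
Harrington \cite{CH}.

We use without proof that $\Rm$ is a distributive upper semilattice
\cite{La72} and that $\R$ is closed under joins \cite{La66}. For
Theorem~\ref{cones}(3) only, we quote the $\Sigma^1_1$-completeness of
isomorphism for computable Boolean algebras.

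\subsection{A Remaining Question}

We have no matching lower bound for the first assertion of
Theorem~\ref{cones}.

\begin{question}
Is $\{(i,j):w_i\approx w_j\}$ a $\Sigma^0_7$-complete set?
\end{question}

\subsection{The Plan of the Proof}

There are three steps.
\begin{enumerate}
\item \textbf{Restriction:} If $\theta$ and $\theta^{-1}$ survive two
rounds of the back-and-forth game, then $\theta$ is tame
(Lemma~\ref{restriction}).
\item \textbf{Extension:} A tame isomorphism extends to any larger
proper principal ideal, and the extension can be chosen tame
(Lemma~\ref{extension}).
\item \textbf{Definability:} Two rounds of the game between $\Rm$ and
the copy of $\Rm$ in its own interpreted arithmetic can be described by
one formula (Lemma~\ref{omega}).
\end{enumerate}

\subsection{Notation}

From now on \emph{effective} means computable in $\mathbf 0''$ and
\emph{enumerable} means c.e.\ in $\mathbf 0''$, that is, $\Sigma^0_3$.
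The words \emph{computable} and \emph{c.e.}\ keep their usual meaning.

A \emph{semilattice} is an upper semilattice with $0$. It is
\emph{distributive} iff $x\le y\vee z$ implies $x=y_0\vee z_0$ for some
$y_0\le y$ and $z_0\le z$. The ideal generated by $X$ is $\gen X$. A
\emph{presented} semilattice is a distributive semilattice together
with a map onto it from an enumerable set of \emph{names}, such that on
names the order is enumerable and the join is effective. We present
$[0,a]$ by the names $\{e:w_e\le a\}$. Meets need not be effective, but
the decompositions promised by distributivity can be found by search.
The inverse of an effective isomorphism is effective.

In a presented semilattice, $E_e$ is the ideal generated by the names
in $W_e^{\emptyset''}$. Thus Definition~\ref{tame} makes sense for all
presented semilattices. Composing with an effective isomorphism
preserves tameness. An \emph{extension} of $L$ is a presented
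semilattice $M$ with an effective embedding of $L$ onto an ideal of
$M$; we identify $L$ with that ideal. The \emph{trace} of $m$ on $a$ is
$\tr_a(m)=[0,m]\cap[0,a]$.

\section{The Proof of Theorem~\ref{auto}}

All the c.e.\ sets we need are supplied by the following theorem, which
is proved in Section~\ref{sec:embed}.

\begin{theorem}[after Denisov \cite{Den}]\label{embed}
Let $a\in\R$ and let $M$ be an extension of $[0,a]$. There are $u\in\R$
and an effective embedding of $M$ into $[0,u]$ which has range $[0,u)$
and is the identity on $[0,a]$.
\end{theorem}

\subsection{A Normal Form for Extensions}

Distributive semilattices are direct limits of finite Boolean
semilattices; see \cite{GW}. We need an effective version of this fact
over an ideal.

\begin{definition}
A \emph{diagram} $(Z,t)$ over a presented semilattice $L$ consists of
the following effectively given data: disjoint finite sets
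$Z_0=\emptyset,Z_1,Z_2,\dots$ of \emph{vertices}, and for each
$z\in Z_n$ a set $\ch(z)\subseteq Z_{n+1}$ of \emph{children} and an
element $t(z)\in L$. We let $L[Z,t]$ be the direct limit of the
semilattices $L\times\mathcal P(Z_n)$ under the maps
\[
(x,S)\mapsto\Bigl(x\vee\bigvee_{z\in S}t(z),\
\bigcup_{z\in S}\ch(z)\Bigr).
\]
We write $x$ for $(x,\emptyset)$ and $z$ for $(0,\{z\})$. The vertices
in $Z_n$ have \emph{level} $n$. The set $D(z)$ consists of $z$ and all
its descendants.
\end{definition}

\begin{lemma}\label{ideals}
$L[Z,t]$ is an extension of $L$, and the following hold.
\begin{enumerate}
\item A vertex $z$ lies in an ideal $J$ iff $t(D(z))\subseteq J$ and
$D(z)\subseteq^*J$.
\item Let $I$ be an ideal of $L$, let $D$ be a set of vertices closed
under children with $t(D)\subseteq I$, and let $J=\gen{I\cup D}$. Then
$J\cap L=I$, and $D(z)\subseteq^*D$ for every vertex $z\in J$.
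\end{enumerate}
In particular $[0,z]\cap L=\gen{t(D(z))}$, and $z\in L$ iff $D(z)$ is
finite.
\end{lemma}

\begin{proof}
The limit is distributive since its terms are, and its order is
enumerable. For every large $n$, $z$ is the join of $D(z)\cap Z_n$ and
of the $t(y)$ for $y\in D(z)$ of level less than $n$. This gives (1).
For (2), each ideal $I\times\mathcal P(D\cap Z_n)$ is mapped into the
next. So their images in the limit make up an ideal, which is $J$.
Both claims can be read off from this. The case $I=L$, $D=\emptyset$
shows that $L$ is an ideal.
\end{proof}

\begin{lemma}\label{normal}
Every extension $M$ of $L$ is effectively isomorphic over $L$ to some
$L[Z,t]$ with infinitely many vertices.
\end{lemma}

\begin{proof}
We build the diagram together with labels $\ell(z)\in M$ satisfying
$\ell(z)=t(z)\vee\bigvee\ell(\ch(z))$. Then
$\pi(x,S)=x\vee\bigvee\ell(S)$ is an effective homomorphism from
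$L[Z,t]$ to $M$. By default, a vertex of the current level gets $t=0$
and one child of its own with the same label. In forming a new level
we may depart from the default in one of three ways. Below, $x,x'\in L$
and $S$ is a subset of the current level.
\begin{enumerate}
\item[(a)] Add a vertex with no parent and a prescribed label.
\item[(b)] Given $x'\le\pi(x,S)$, write
$x'=x_0\vee\bigvee_{y\in S}x_y$ with $x_0\le x$ and $x_y\le\ell(y)$.
Each $x_y$ is in $L$. Put $t(y)=x_y$ for $y\in S$.
\item[(c)] Given a current vertex $z\notin S$ with
$\ell(z)\le\pi(x,S)$, write $\ell(z)=x_0\vee\bigvee_{y\in S}m_y$ with
$x_0\le x$ and $m_y\le\ell(y)$. Omit the default child of $z$ and put
$t(z)=x_0$. For each $y\in S$ add a common child of $z$ and $y$ with
label $m_y$.
\end{enumerate}
Suppose $\pi(x',S')\le\pi(x,S)$, and keep replacing these two pairs by
their images at the current level. One use of (b) makes $x'\le x$. A use
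of (c) with $z\in S'-S$ preserves this and decreases $|S'-S|$. So
finitely many levels suffice to make the inequality true in $L[Z,t]$.
The true inequalities are enumerable. Attend to each in turn, and in
between use (a) infinitely often, so that every element of $M$ is a
label. Then $\pi$ is an isomorphism.
\end{proof}

\subsection{Coding a Sequence of Ideals}

\begin{lemma}\label{coding}
Let $a\in\R$ and let $x_{n,s}$ be an effective array in $[0,a]$. Assume
that, for each $n$, $x_{n,s}$ is nondecreasing in $s$ from some $s_n$
on, and let $I_n=\gen{x_{n,s}:s\ge s_n}$. Then there are $u>a$ in $\R$
and pairwise incomparable $c_n<u$ such that
\begin{enumerate}
\item $c_n\not\le a$ and $\tr_a(c_n)=I_n$;
\item if $m<u$ and $m\not\le a$, then $m\ge c_n$ for some $n$.
\end{enumerate}
If every $s_n$ is $0$, then the sequence $(c_n)$ is effective.
\end{lemma}

\begin{proof}
Let $Z_s=\{z_{n,s}:n<s\}$. Give $z_{n,s}$ the single child $z_{n,s+1}$
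and put $t(z_{n,s})=x_{n,s}$. For $s>\max(n,s_n)$ we have
$x_{n,s}\le x_{n,s+1}\le z_{n,s+1}$, so $z_{n,s}=z_{n,s+1}$ in the
limit. Call this element $c_n$. Lemma~\ref{ideals} gives (1) and
incomparability. An element outside $[0,a]$ bounds a vertex, and hence
some $c_n$. Now apply Theorem~\ref{embed}.
\end{proof}

\subsection{Two Rounds Force Tameness}\label{restrict}

\begin{definition}\label{rounds}
A local isomorphism $\theta:[0,a]\to[0,b]$ \emph{survives two rounds}
iff for every $b_1\ge b$ in $\R$ there is a local isomorphism
$\theta_1:[0,a_1]\to[0,b_1]$ extending $\theta$ such that for every
$a_2\ge a_1$ in $\R$ there is a local isomorphism
$\theta_2:[0,a_2]\to[0,b_2]$ extending $\theta_1$.
\end{definition}

No effectiveness is assumed of these maps.

\begin{lemma}\label{restriction}
If $\theta$ survives two rounds, then $\theta$ is approximable.
\end{lemma}

\begin{proof}
It is enough to find ideals $G_{e,j}=E_{g(e,j)}$ of $[0,b]$ as in
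Definition~\ref{tame} with $g$ merely computable in $\mathbf 0'''$. For
then $g$ has an effective approximation $g_s$, and we may use the
ideals $\gen{\bigcup_{s\ge k}E_{g_s(e,j)}}$, indexed by $e$ and the
pair $(j,k)$.

The first round provides a supply of tags whose images lie in an
algebra with an effective order. In the second we attach one tag to
each enumerable ideal of $[0,a]$.

\emph{The first round.} Let $\mathbb B$ be a computable atomless
Boolean algebra, and apply Theorem~\ref{embed} to
$[0,b]\times\mathbb B$. We get $\hat q$ such that $[0,\hat q]$ is
effectively isomorphic to $\mathbb B$, $b_1=b\vee\hat q$ is in $\R$, and
$[0,b_1]$ is the product of $[0,b]$ and $[0,\hat q]$. Take $\theta_1$
for this $b_1$ and let $q=\theta_1^{-1}(\hat q)$.

Now $[0,q]$ is an atomless Boolean algebra, although differences in it
need not be effective. They can be approximated. Given names for
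$x,x'\le q$, the set $Y=\{y\le q:x'\le x\vee y\}$ is enumerable and has
least element $x'-x$. Search for $y_s\in Y$ below the first $s$ members
enumerated in $Y$. Then $y_s=x'-x$ for almost all $s$.

Since $\mathbf 0'''$ decides the order, it computes names for a chain
$0=q_0<q_1<\dots<q$. Approximate these effectively by names of elements
of $[0,q]$. The elements $r_n=q_{n+1}-q_n$ are nonzero and pairwise
disjoint, and $q-r_n=q_n\vee(q-q_{n+1})$. By the previous paragraph
there are effective arrays in $[0,q]$ whose $n$th rows are eventually
equal to $r_n$ and to $q-r_n$, respectively.

\emph{The second round.} Let $E_n$ be the $n$th enumerable ideal of
$[0,a]$. It is generated by a nondecreasing sequence, effective
uniformly in $n$. So Lemma~\ref{coding} applies over $a_1$ to each of
the three sequences of ideals
\[
\gen{E_n\cup\{r_n\}},\qquad [0,q-r_n],\qquad [0,r_n\vee r_{n+1}].
\]
Let $u_1,u_2,u_3$ be the resulting degrees, and let $c_n<u_1$ be the
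elements obtained for the first sequence. Take $\theta_2$ for
$a_2=u_1\vee u_2\vee u_3$, and write $\hat x$ for $\theta_2(x)$.

\emph{Decoding.} For $m\le b_2$ and $x\le\hat q$ let $P_i(m,x)$ say
that
\[
m<\hat u_i,\quad m\not\le b_1,\quad\text{and}\quad
\tr_{\hat q}(m)\subseteq[0,x].
\]
The order on $[0,\hat q]$ is effective, so failure of the last clause
is enumerable. Hence $\mathbf 0'''$ decides $P_i$. By
Lemma~\ref{coding},
\begin{align*}
\exists m\,P_1(m,x)&\iff\exists n\ \hat r_n\le x,\\
\exists m\,P_2(m,\hat q-x)&\iff\exists n\ x\le\hat r_n,\\
\exists m\,P_3(m,x)&\iff\exists n\ \hat r_n\vee\hat r_{n+1}\le x.
\end{align*}
The first two conditions hold together iff $x$ is one of the
$\hat r_n$. The third holds of $\hat r_i\vee\hat r_j$ iff $|i-j|=1$.
Starting from a name for $\hat r_0$, we can therefore compute the
sequence $(\hat r_n)$ from $\mathbf 0'''$.

Suppose $P_1(m,\hat r_n)$. Then $m\ge\hat c_k$ for some $k$, so
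$\hat r_k\le\hat r_n$ and $k=n$. Thus $\tr_b(m)\supseteq\theta(E_n)$.
Also $P_1(\hat c_n,\hat r_n)$ holds, and
$\tr_b(\hat c_n)=\theta(E_n)$. Using $\mathbf 0'''$, list the $m$ with
$P_1(m,\hat r_n)$ as $m_{n,0},m_{n,1},\dots$, and put
$G_{n,j}=\tr_b(m_{n,j})$.
\end{proof}

\subsection{Matching Sequences}

We would like to carry a diagram $(Z,t)$ across a tame $\theta$, but
$\theta\circ t$ need not be effective. The next lemma gives an
effective substitute.

\begin{lemma}\label{matching}
Let $\theta:L\to\hat L$ be tame. Let $(v_n)$ be an effective sequence
in $L$, and let $C_0,C_1,\dots$ be uniformly effective subsets of
$\omega$. There is an effective sequence $(\hat v_n)$ in $\hat L$ such
that, for every $i$ and every ideal $I$ of $L$,
\[
v_n\in I\text{ for almost all }n\in C_i\iff
\hat v_n\in\theta(I)\text{ for almost all }n\in C_i.
\]
\end{lemma}

\begin{proof}
Replace the family by the sets $C_i-[0,p)$, where $p$ ranges over the
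codes of pairs $(i,k)$ and serves as the new index. We may then assume
that $C_i\subseteq[i,\infty)$, and that each $C_i$ has cofinite subsets
in the family which omit any given finite set.

Let $I_i=\gen{v_n:n\in C_i}$, and let $G_{i,j}$ be the ideals
approximating $\theta(I_i)$. We will enumerate generators for ideals
$\hat I_i$ of $\hat L$. By the Recursion Theorem relative to
$\mathbf 0''$ we know indices for these ideals in advance. So we may
consult the ideals $H_{i,j}$ approximating $\theta^{-1}(\hat I_i)$.

At step $n$ let $F=\{i:n\in C_i\}$, a subset of $[0,n]$, and let
\[
J_n=\bigcap\{G_{i,j}:i\in F,\ j\le n\},
\]
where the empty intersection is $\hat L$. This ideal is enumerable and
contains $\theta(v_n)$. List its members one at a time, putting each
into $\hat I_i$ for all $i\in F$. Stop when $v_n$ has appeared in
$H_{i,j}$ for all $i\in F$ and $j\le n$. Let $\hat v_n$ be the join of
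the members listed, and go to step $n+1$.

Each step ends. Otherwise $\theta(v_n)\in J_n\subseteq\hat I_i$ for all
$i\in F$. Then $v_n\in\theta^{-1}(\hat I_i)\subseteq H_{i,j}$ for all
such $i$ and all $j$, and we would have stopped.

It follows that $\hat I_i=\gen{\hat v_n:n\in C_i}$. For each $i$ some
$G_{i,j}$ and some $H_{i,j}$ are exact. So for almost all $n\in C_i$,
\[
\hat v_n\in\theta(I_i)\quad\text{and}\quad
v_n\in\theta^{-1}(\hat I_i).
\]
Assume that $v_n\in I$ for almost all $n\in C_i$. Passing to a cofinite
subset of $C_i$ in the family, we may assume $I_i\subseteq I$. Then
$\hat v_n\in\theta(I)$ for almost all $n\in C_i$. The converse follows
in the same way, using $\hat I_i$.
\end{proof}

\subsection{Extending a Tame Isomorphism}

\begin{lemma}\label{extension}
Let $\theta:L\to\hat L$ be tame and let $M$ be an extension of $L$.
There are an extension $\hat M$ of $\hat L$ and a tame isomorphism
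$\Theta:M\to\hat M$ extending $\theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{normal} assume that $M=L[Z,t]$. Number the vertices level
by level, and so identify them with the natural numbers. Put
\[
D_e=\bigcup_n\{z\in Z_n: z\in D(y)\text{ for some }
y\in W^{\emptyset''}_{e,n}\}.
\]
These sets are uniformly effective and closed under children, and they
do not depend on $t$. Every $D(z)$ differs finitely from some $D_e$.
Lemma~\ref{matching} gives an effective map $\hat t$ from vertices to
$\hat L$ such that, for all $e$ and all ideals $I$ of $L$,
\begin{equation}\label{match}
\begin{split}
t(z)\in I&\text{ for almost all }z\in D_e\\
&\iff\hat t(z)\in\theta(I)\text{ for almost all }z\in D_e.
\end{split}
\end{equation}
Let $\hat M=\hat L[Z,\hat t]$. A hat on a vertex, or on a set of
vertices, means that it is read in $\hat M$. The situation is now
symmetric in $M$ and $\hat M$.

\emph{The isomorphism.} For an ideal $J$ of $M$, with $I=J\cap L$, let
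\[
J^+=\bigl\langle\theta(I)\cup\{\hat z:z\in J\text{ and }
\hat t(D(z))\subseteq\theta(I)\}\bigr\rangle.
\]
The set of vertices used here is closed under children. By
Lemma~\ref{ideals}(2), $J^+\cap\hat L=\theta(I)$, and $\hat z\in J^+$
implies $D(z)\subseteq^*J$. We also have
\begin{equation}\label{transfer}
D_e\subseteq^*J\implies\hat D_e\subseteq^*J^+.
\end{equation}
Indeed, if $D_e\subseteq^*J$ then $t(z)\in I$ for almost all
$z\in D_e$. By \eqref{match}, all $z\in D_e$ beyond some level satisfy
both $z\in J$ and $\hat t(z)\in\theta(I)$. For these $z$, $\hat z$ is a
generator of $J^+$.

Since levels are finite, these facts show that for every vertex $z$,
\[
D(z)\subseteq^*J\iff\hat D(z)\subseteq^*J^+.
\]
By Lemma~\ref{ideals}(1), an ideal $J$ is determined by $J\cap L$
together with $\{z:D(z)\subseteq^*J\}$. Hence $J\mapsto J^+$ and the
symmetrically defined map from ideals of $\hat M$ to ideals of $M$ are
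inverse to each other. Both preserve inclusion. The principal ideals
are the compact elements of the lattice of all ideals, so there is an
isomorphism $\Theta:M\to\hat M$ with $\Theta(J)=J^+$ for every $J$.

If $J\subseteq L$, each vertex $z\in J$ has $D(z)$ finite. Then the
generators $\hat z$ of $J^+$ already lie in $\theta(J)$, so
$J^+=\theta(J)$. Thus $\Theta$ extends $\theta$.

\emph{Tameness.} From an index for an enumerable ideal $J$ of $M$, find
$e$ such that $W^{\emptyset''}_e$ is the set of vertices in $J$. Then
$D_e\subseteq J$, and $D(z)\subseteq^*D_e$ for every vertex $z\in J$. By
Lemma~\ref{ideals}(1), $J$ is the least ideal containing $J\cap L$ and
almost all of $D_e$. Let $G_j$ be the ideals approximating
$\theta(J\cap L)$, and put
\[
G_{j,k}=\bigl\langle G_j\cup\{\hat z:z\in D_e\text{ has level at least }
k\}\bigr\rangle.
\]
These are enumerable uniformly in $j$, $k$ and the index for $J$. By the
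symmetric form of \eqref{transfer}, $\Theta^{-1}(G_{j,k})$ contains
almost all of $D_e$. It also contains $J\cap L$, and hence $J$. If
$G_j=\theta(J\cap L)$ and $k$ is large, then
$G_{j,k}\subseteq\Theta(J)$ by \eqref{transfer}. So $\Theta$ is
approximable, and by symmetry so is $\Theta^{-1}$.
\end{proof}

\subsection{Assembling the Automorphism}\label{together}

The following contains Theorem~\ref{auto}.

\begin{theorem}\label{equiv}
For a local isomorphism $\theta$ the following are equivalent.
\begin{enumerate}
\item $\theta$ extends to an automorphism of $\Rm$.
\item $\theta$ and $\theta^{-1}$ survive two rounds.
\item $\theta$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
Restrictions of an automorphism witness (2), and (2) implies (3) by
Lemma~\ref{restriction}. Let $\theta:[0,a]\to[0,b]$ be tame and let
$c\in\R$. Then $a\vee c\in\R$. Apply Lemma~\ref{extension} to
$M=[0,a\vee c]$, and then Theorem~\ref{embed} to $\hat M$. Since
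$\hat M$ has a greatest element, its image is a principal ideal of
$\R$. So $\theta$ extends to a tame local isomorphism with $c$ in its
domain. The same argument for $\theta^{-1}$ puts $c$ in the range.
Alternating through a list of $\R$, we get a chain whose union is an
automorphism of $\R$. Extend it by fixing $1$.
\end{proof}

\section{The Proof of Theorem~\ref{main}}

\subsection{Coded Relations and Arithmetic}\label{arith}

Let $\Min(a,u)$ be the set of minimal elements of
$\{m<u:m\not\le a\}$. Given parameters $\bar p=(a,u_1,u_2,u_3)$, let
$R_{\bar p}(x,y)$ say that there are $c\in\Min(a,u_1)$,
$d\in\Min(u_1,u_2)$ and $f\in\Min(u_2,u_3)$ such that
\[
c\vee d\le f,\quad\tr_a(c)=[0,x],\quad\text{and}\quad\tr_a(d)=[0,y].
\]
The relations $R_{\bar p}$ are called \emph{coded}. We can quantify
over them in the first order language of $\Rm$.

\begin{lemma}\label{coded}
If $(x_n)$ and $(y_n)$ are effective sequences below some $a\in\R$,
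then $\{(x_n,y_n):n\in\omega\}$ is coded. In particular every nonempty
finite binary relation on $\R$ is coded.
\end{lemma}

\begin{proof}
Three applications of Lemma~\ref{coding} give $a<u_1<u_2<u_3$ and
effective lists $(c_n)$, $(d_n)$, $(f_n)$ of $\Min(a,u_1)$,
$\Min(u_1,u_2)$, $\Min(u_2,u_3)$ with
\[
\tr_a(c_n)=[0,x_n],\quad\tr_{u_1}(d_n)=[0,y_n],\quad
\tr_{u_2}(f_n)=[0,c_n\vee d_n].
\]
By minimality and distributivity, if $c_k$ or $d_k$ is below a join
then it is below one of the terms. Also $c_k\not\le d_n$ and
$d_k\not\le c_n$. So each of $c_k\le f_n$ and $d_k\le f_n$ holds iff
$k=n$.
\end{proof}

Call $c\in\R$ a \emph{numeral} iff $[0,c]$ is a finite chain, and let
$|c|$ be the number of degrees strictly below $c$. Theorem~\ref{embed},
applied to $(\omega,\le)$, gives an effective sequence of numerals
$\underline n$, bounded in $\R$, with $|\underline n|=n$.

\begin{lemma}\label{numerals}
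The set of numerals is definable. So is every arithmetical relation
among the values $|c|$ of numerals.
\end{lemma}

\begin{proof}
Let $c\in\R$. We claim that $[0,c]$ is infinite iff there is a coded
$R$ whose sections $\{x\le c:R(x,y)\}$ are proper subsets of $[0,c]$,
form a chain under inclusion, and have union $[0,c]$. A finite set is
not the union of such a chain. If $[0,c]$ is infinite, list it
effectively as $(x_k)$ and use $R=\{(x_k,\underline n):k\le n\}$. So the
numerals are definable.

For numerals, $|c|\le|d|$ iff there is a coded injection from $[0,c]$
to $[0,d]$. This also defines equality and successor on values. Next,
$|c|+|d|=|e|$ iff there is a coded function $F$ from the chain $[0,d]$
to the numerals such that $|F(0)|=|c|$, $|F(d)|=|e|$, and $|F|$
increases by $1$ at each step. Multiplication is obtained from addition
in the same way.
\end{proof}

We may therefore let number variables and arithmetical predicates occur
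in formulas about $\Rm$, with numbers represented by numerals. Every
automorphism preserves the value of a numeral.

\subsection{A Formula for the Orbits}\label{formula}

Say that $\bar p$ \emph{codes} a local isomorphism
$\theta:[0,w_e]\to[0,b]$ iff for all $i$ and $x$,
\[
w_i\le w_e\text{ and }\theta(w_i)=x\iff
R_{\bar p}(c,x)\text{ for some numeral $c$ with }|c|=i.
\]
Thus degrees in the domain are referred to by their indices, and
degrees in the range directly. The relations $w_i\le w_j$ and $w_i<1$
are arithmetical. So ``$\bar p$ codes a local isomorphism from
$[0,w_e]$ onto $[0,b]$'' is a first order statement about $\bar p$, $e$
and $b$. So is the statement that one coded local isomorphism extends
another.

For $a\in\R$ the identity map on $[0,a]$ is coded, since
Lemma~\ref{coded} applies to $\{(\underline i,w_i):w_i\le a\}$.

\begin{lemma}\label{omega}
For each $k$ there is a formula $\Omega_k$ without parameters such that
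\[
\Rm\models\Omega_k(e_1,\dots,e_k,x_1,\dots,x_k)\iff
(w_{e_1},\dots,w_{e_k})\approx(x_1,\dots,x_k).
\]
The number of quantifier alternations in $\Omega_k$ does not depend on
$k$.
\end{lemma}

\begin{proof}
Let $\Omega_k$ say that $x_i=1$ iff $w_{e_i}=1$, for each $i$, and that
there is a coded local isomorphism $\theta$ with the following
properties.
\begin{enumerate}
\item $\theta(w_{e_i})=x_i$ whenever $x_i\ne1$.
\item For every $b_1<1$ bounding $\ran\theta$ there is a coded
$\theta_1\supseteq\theta$ with range $[0,b_1]$ such that, for every $j$
with $w_j<1$ bounding $\dom\theta_1$, there is a coded
$\theta_2\supseteq\theta_1$ with domain $[0,w_j]$.
\item For every $j$ with $w_j<1$ bounding $\dom\theta$ there is a coded
$\theta_1\supseteq\theta$ with domain $[0,w_j]$ such that, for every
$b_2<1$ bounding $\ran\theta_1$, there is a coded
$\theta_2\supseteq\theta_1$ with range $[0,b_2]$.
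\end{enumerate}
If $\Omega_k$ holds then $\theta$ and $\theta^{-1}$ survive two rounds,
and the tuples are automorphic by Theorem~\ref{equiv}. Conversely,
identity maps witness
$\Omega_k(e_1,\dots,e_k,w_{e_1},\dots,w_{e_k})$. An automorphism
preserves $\Omega_k$ and the values of numerals. So $\Omega_k$ holds of
$e_1,\dots,e_k$ and every tuple in the orbit of
$(w_{e_1},\dots,w_{e_k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Definable relations are invariant, and they are arithmetical because
$w_i\le w_j$ is. Let $Q$ be a $k$-ary invariant relation with
arithmetical index set $Q^*$. By Lemmas~\ref{numerals} and~\ref{omega},
$Q$ is defined by
\[
\exists\bar e\,\bigl(\bar e\in Q^*\ \&\ \Omega_k(\bar e,\bar x)\bigr).
\]
For fixed $\bar e$, the formula $\Omega_k(\bar e,\bar x)$ defines the
orbit of $(w_{e_1},\dots,w_{e_k})$. To remove the constants $e_i$,
quantify existentially over numerals with exactly $e_i$ degrees
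strictly below them. The number of alternations stays bounded.
\end{proof}

\section{Orbits and Lower Cones}\label{sec:cones}

Here we prove the three parts of Theorem~\ref{cones}.

\subsection{The Upper Bounds}

We count quantifiers relative to $\mathbf 0''$. Inclusion between
enumerable ideals is $\Pi_2$. So for a uniformly enumerable family $G$,
the statement ``$E_i$ is the least member of
$\{G_{e,j}:j\in\omega\}$'' is $\Sigma_3$. By Theorem~\ref{auto},
degrees $a,b\in\R$ are automorphic iff there are families $G$ in
$[0,b]$ and $H$ in $[0,a]$ such that
\begin{enumerate}
\item these least members exist for every $e$, in both families;
\item the two resulting maps on enumerable ideals preserve inclusion
and are mutually inverse;
\item both maps take principal ideals to principal ideals.
\end{enumerate}
Indeed, such maps restrict to a local isomorphism $\theta$ and its
inverse, and the first must send $E$ to $\theta(E)$. Each condition is
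$\Pi_4$. Hence $w_i\approx w_j$ is $\Sigma_5$ relative to
$\mathbf 0''$, that is, $\Sigma^0_7$.

If $\theta$ is tame and $E_e=[0,x]$, then $y\le\theta(x)$ iff
$y\in G_{e,j}$ for all $j$. This is $\Pi^0_4$, and so is
$x\le\theta^{-1}(y)$. Their conjunction says that $\theta(x)=y$.

\subsection{Automorphic Degrees with No $\Delta^0_3$ Isomorphism}

By Theorem~\ref{embed}, realize the semilattice of finite subsets of
$\omega$ as $[0,p)$, with $p\in\R$ and an effective list of atoms $p_n$.
For the enumerable ideals $E_e$ of $[0,p]$ let
$X_e=\{n:p_n\in E_e\}$, with effective enumerations $X_{e,s}$.

Divide $\omega$ into consecutive intervals $F_i$ of size $2^i+1$. We
define a permutation $\pi=\lim_s\pi_s$, starting from the identity.
Suppose $\varphi_i^{\emptyset''}$ is first seen at stage $s$ to be the
identity on $F_i$. Choose two members of $F_i$ which belong to the same
sets $X_{e,s}$ for $e<i$, and interchange them from stage $s$ on. Then
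$\pi=\pi^{-1}$, and $\pi$ is not effective.

Let $\theta$ be the automorphism of $[0,p]$ induced by $\pi$. Let
$G_{e,j}$ be generated by the $p_{\pi_s(n)}$ with $s\ge j$ and
$n\in X_{e,s}$, together with $p$ if $p\in E_e$. Clearly
$G_{e,j}\supseteq\theta(E_e)$. Take $j$ beyond all interchanges made for
$i\le e$. If $s\ge j$, $n\in X_{e,s}$ and $\pi_s(n)\ne\pi(n)$, then
$\pi_s(n)=n$ and $n$ is later interchanged with another member of
$X_e$. So $\pi_s(n)\in\pi(X_e)$ in every case, and
$G_{e,j}=\theta(E_e)$. Thus $\theta$ is tame and extends to an
automorphism $\Phi$.

Apply Lemma~\ref{coding} over $p$ to the ideals $[0,p_n\vee p_{n+1}]$,
obtaining $u$. The atoms of $[0,u]$ are the $p_n$. For $i\ne j$, we have
$|i-j|=1$ iff some element of $[0,u]$ strictly above $p_i\vee p_j$
bounds no third atom. So every automorphism of $[0,u]$ fixes each
$p_n$. Hence every isomorphism from $[0,u]$ to $[0,\Phi(u)]$ sends
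$p_n$ to $p_{\pi(n)}$, and none is effective.

\subsection{Isomorphic Cones in Different Orbits}

There is a computable list $(\mathcal B_i)$ of computable Boolean
algebras for which $\{(i,j):\mathcal B_i\cong\mathcal B_j\}$ is
$\Sigma^1_1$-complete. A proof of this folklore result is in
\cite[Section~5.1]{CDH}. By Theorem~\ref{embed}, $\mathcal B_i$ is
effectively isomorphic to some $[0,w_e]$ with $w_e<1$, and the least
such $e$ is an arithmetical function of $i$. So the relation
$[0,a]\cong[0,b]$ on $\R$ is not arithmetical. It contains the
arithmetical relation $a\approx b$, and therefore contains it properly.

\section{On Denisov's Embedding Theorem}\label{sec:embed}

Denisov's theorem concerns computable embeddings of semilattices with
presentations of Lachlan's special kind. We have used it for arbitrary
$\mathbf 0''$-presentations, so we give a proof of
Theorem~\ref{embed}. Linking finite blocks of numbers goes back to
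Lachlan \cite{La72}, and the use of incompleteness to diagonalize goes
back to Ershov and Lavrov \cite{EL}.

\subsection{The Setup}

Let $L=[0,a]$, and let $A\ne\emptyset,\omega$ be a c.e.\ set of degree
$a$. Write $M^\top$ for $M$ with a new greatest element. It suffices to
find an effective isomorphism over $L$ from $M^\top$ onto a principal
ideal of $\Rm$. For we can then apply this result to $M^\top$ in place
of $M$, and the first of the two added elements has an image $u<1$.

By Lemma~\ref{normal} let $M=L[Z,t]$. Add a vertex $*_n$ to each level,
with $t(*_n)=a$ and with all vertices of level $n+1$ as its children.
Now $L[Z,t]=M^\top$, $Z_0=\{*_0\}$, and every other vertex has a parent.
The name $t(z)$ is an index for a c.e.\ set $T_z$.

We will build a c.e.\ set $B$. For a nonempty c.e.\ set $V$, let
$\psi(V)$ be the degree of $f^{-1}(B)$, where $f$ is any computable
function with range $V$. Let $\psi(\emptyset)=0$. This is Lachlan's
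operator, and its familiar properties follow directly from the
definition: $\psi(V\cup V')=\psi(V)\vee\psi(V')$; $\psi(V)=0$ if
$V\subseteq^*B$; and every degree below $\psi(V)$ is $\psi(V')$ for some
c.e.\ $V'\subseteq V$.

\subsection{The Construction}

We list \emph{tasks} as follows. For $n=0,1,\dots$ in turn, list
$\mathrm{Test}(e,z)$ and $\mathrm{Diag}(e,z)$ for all $e\le n$ and
$z\in Z_n$, and then $\mathrm{Step}(n)$. The code of each of these tasks
includes $Z_n$. That of $\mathrm{Step}(n)$ also includes $Z_{n+1}$, and
$\ch$ and $t$ on $Z_n$. Fix a functional $\Gamma$ which computes the
list from the oracle $\{i:W_i\text{ is infinite}\}$.

We use a computable tree of strategies, growing downward. Each node has
a finite set of \emph{colors}, which at the root is $Z_0$. Suppose that
$i$ guessing nodes and $j$ task nodes lie above $\alpha$. Let
$\sigma\in2^i$ record the outcomes of those guessing nodes, with $1$ for
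$\infty$. If $\Gamma^\sigma(j)$ halts within $i$ steps and gives a
well-formed task for the colors of $\alpha$, then $\alpha$ is assigned
that task. Otherwise $\alpha$ is a \emph{guessing node} for $W_i$.
Guessing and Test nodes have two successors, $\infty$ and
$\mathrm{fin}$. Other nodes have one. Successors inherit colors, except
that the successor of a $\mathrm{Step}(n)$ node has colors $Z_{n+1}$.

A \emph{packet} for a node is a family of disjoint nonempty finite sets,
called \emph{blocks}, one of each color. To \emph{dump} numbers is to
enumerate them into $B$. When $\alpha$ \emph{resets} a successor
$\beta$, the node $\beta$ and all nodes below it are reset and forget
their past. At that moment $\alpha$ dumps everything it has sent to
$\beta$ since $\beta$ was last reset, with one exception noted below.

At stage $s$ the root receives the packet whose only block is $\{s\}$.
A node which receives a packet $P$ acts as follows. Any packet about to
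reach a node of length greater than $s$ is dumped instead.

\smallskip
\emph{Guessing $W_i$.} If $W_i$ has grown since the node last received
a packet, reset $\mathrm{fin}$ and send $P$ to $\infty$. Otherwise send
$P$ to $\mathrm{fin}$.

\smallskip
\emph{$\mathrm{Test}(e,z)$.} Look for a $z$-block $F$, sent to
$\mathrm{fin}$ since its last reset, which meets $W_{e,s}$ and is still
disjoint from $B$. If there is none, send $P$ to $\mathrm{fin}$.
Otherwise reset $\mathrm{fin}$ but do not dump $F$. Dump the $z$-block
of $P$, put $F$ in its place, and send the resulting packet to
$\infty$.

\smallskip
\emph{$\mathrm{Diag}(e,z)$.} Let $R$ be the union of the $z$-blocks that
the node receives after its most recent reset. Consider the statement
\begin{equation}\label{diag}
\begin{gathered}
\dom\varphi_e\text{ meets each of these blocks},\quad
\ran\varphi_e\cap(R\oplus\emptyset)=\emptyset,\\
\text{and }\forall x\in\dom\varphi_e\
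\bigl(x\in B\iff\varphi_e(x)\in B\oplus A\bigr).
\end{gathered}
\end{equation}
It has the form $\forall k\,\exists r\,Q(k,r)$, where $Q(k,r)$ is
decided by the first $r$ stages of the construction. Suppose the node
has \emph{kept} $k$ blocks so far. If no $r$ with $Q(k,r)$ has yet been
seen, send $P$ to the successor. Otherwise reset the successor, keep the
$z$-block of $P$, and dump the rest of $P$.

\smallskip
\emph{$\mathrm{Step}(n)$.} Store $P$. If $1+|Z_{n+1}|$ packets are now
stored, use them up as follows. For each $z\in Z_n$, the $z$-block of
the first becomes the next \emph{coding block} for $z$. Assign one of
the other packets to each $y\in Z_{n+1}$. From that packet form a
$y$-block by taking the union of the blocks colored by parents of $y$,
and dump the remaining blocks. Send the packet of these $y$-blocks to
the successor.

\smallskip
At the end of stage $s$, each Diag node dumps its $k$th kept block if
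$k\in K_s$, and each Step node dumps its $k$th coding block for $z$ if
$k\in T_{z,s}$. Here $k$ ranges over the blocks the node has.

\subsection{The Verification}

The rules maintain the following between resets of any node. The
blocks it receives are pairwise disjoint, and disjoint from $B$ on
arrival. Their elements are enumerated only by that node or nodes below
it, and always a whole block at a time. A kept block or a coding block
enters $B$ only by the rule for the end of a stage.

The \emph{true path} takes the outcome $\infty$ at a branching node iff
that node sends infinitely many packets there. Call a node on it
\emph{good} iff it and all nodes above it are reset finitely often and
receive infinitely many packets. Good guessing nodes have correct
outcomes, so good task nodes have the correct tasks, in order. The
\emph{blocks of} a good node $\alpha$ are those received after its last
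reset. Each is contained in $B$ or disjoint from $B$. Let
$R_{\alpha,z}$ be the union of its $z$-blocks. If $\alpha$ is a Step
node, let $C_z$ be the union of its coding blocks for $z$. These sets
are c.e., and $\psi(C_z)=t(z)$.

\begin{lemma}\label{cover}
Let $\alpha\preceq\beta$ be good, with colors $Z_n$ and $Z_N$. Each
$y$-block of $\beta$ is a union of blocks of $\alpha$, whose colors are
exactly the $z\in Z_n$ with $y\in D(z)$. For $z\in Z_n$,
\[
R_{\alpha,z}\subseteq^* B\ \cup
\bigcup_{k<N}\ \bigcup_{y\in D(z)\cap Z_k}C_y\ \cup
\bigcup_{y\in D(z)\cap Z_N}R_{\beta,y}.
\]
\end{lemma}

\begin{proof}
Use induction along the path. A Step node eventually uses every packet
it receives. Any other node with a good successor alters no blocks, and
all but finitely many of its blocks are dumped or become blocks of that
successor.
\end{proof}

\begin{lemma}\label{good}
Every node on the true path is good, and \eqref{diag} fails at every
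Diag node on it.
\end{lemma}

\begin{proof}
The induction is immediate except at a good $\mathrm{Diag}(e,z)$ node
$\beta$. This node keeps infinitely many blocks iff \eqref{diag} holds,
and otherwise its successor is good. Suppose \eqref{diag} holds. Then
every block of $\beta$ of a color other than $z$ is dumped. Apply
Lemma~\ref{cover} to the root and $\beta$. It gives
$\omega-R_{\beta,z}\subseteq^*B\cup C$, where $C$ is a finite union of
sets $C_y$. The c.e.\ set $V=\{x:2x\in\ran\varphi_e\}$ is disjoint from
$R_{\beta,z}$, so $\psi(V)\le a$. Given $k$, find $x\in\dom\varphi_e$ in
the $k$th kept block. Then $k\in K$ iff $\varphi_e(x)\in B\oplus A$.
Hence $1\le\psi(V)\vee a=a$, contrary to $a\in\R$.
\end{proof}

It follows that every task occurs on the true path. Put
$d_z=\psi(R_{\alpha,z})$ for any good $\alpha$ with color $z$. By
Lemma~\ref{cover} the choice of $\alpha$ does not matter. Since $B$ is
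constant on blocks, for good $\beta$ and c.e.\ $V$ we have
\begin{equation}\label{meets}
V\text{ meets every $y$-block of }\beta\implies
\psi(V\cap R_{\beta,y})=d_y.
\end{equation}
Applying this and Lemma~\ref{cover} to a Step node and its successor
gives
\[
d_z=t(z)\vee\bigvee_{y\in\ch(z)}d_y.
\]
So $\iota(x,S)=x\vee\bigvee_{z\in S}d_z$ defines a homomorphism from
$M^\top$ to $\Rm$ which is the identity on $L$. It is effective, because
$\mathbf 0''$ computes the true path and the last reset of each node on
it.

\begin{lemma}\label{onto}
If $d\le\iota(m)$ then $d=\iota(m_0)$ for some $m_0\le m$.
\end{lemma}

\begin{proof}
By distributivity we may assume that $m$ is a vertex $z\in Z_n$. Then
$d=\psi(W_e)$ for some $W_e\subseteq R_{\alpha,z}$. Take $N>\max(n,e)$
and let $\beta$ be the good $\mathrm{Step}(N)$ node. Let $y\in Z_N$. If
$\mathrm{Test}(e,y)$ has true outcome $\infty$, then $W_e$ meets every
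$y$-block of $\beta$. Otherwise $W_e\cap R_{\beta,y}\subseteq B$. So
$\psi(W_e\cap R_{\beta,y})$ is $d_y$ or $0$, by \eqref{meets}. By
Lemma~\ref{cover}, $d$ is now a finite join of degrees $d_y$ and degrees
$\psi(W_e\cap C_y)\le t(y)$, all with $y\in D(z)$. Each of these is the
image of an element below $z$.
\end{proof}

\begin{lemma}\label{reflect}
If $\iota(m)\le\iota(m')\vee a$ then $m\le m'\vee a$.
\end{lemma}

\begin{proof}
We may assume that $m$ is a vertex $z\in Z_n$ and that $m'=\bigvee S$
with $S\subseteq Z_n$. Let $\alpha$ be good with colors $Z_n$, and put
$U=\bigcup_{y\in S}R_{\alpha,y}$. Since $d_z\le\psi(U)\vee a$, there is
a $\varphi_e$ with domain $R_{\alpha,z}$ and range inside
$U\oplus\omega$ such that $x\in B$ iff $\varphi_e(x)\in B\oplus A$, for
all $x$ in its domain.

Take $N>\max(n,e)$, and suppose some $y\in D(z)\cap Z_N$ descends from
no member of $S$. By Lemma~\ref{cover}, every $y$-block of the good
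$\mathrm{Diag}(e,y)$ node meets $R_{\alpha,z}$ and is disjoint from $U$.
So \eqref{diag} holds at that node, contrary to Lemma~\ref{good}. Thus
every member of $D(z)\cap Z_N$ descends from a member of $S$, and
$z\le a\vee\bigvee S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
By Lemma~\ref{onto} the range of $\iota$ is a principal ideal. Suppose
$\iota(m)\le\iota(m')$. By Lemma~\ref{reflect} and distributivity,
$m=m_1\vee x$ with $m_1\le m'$ and $x\in L$. Since
$x=\iota(x)\le\iota(m')$, Lemma~\ref{onto} gives $m_0\le m'$ with
$\iota(m_0)=x$. Now $\iota(m_0)\le a$, so $m_0\in L$ by
Lemma~\ref{reflect}, and therefore $m_0=x$. Hence $m\le m'$. So $\iota$
is an effective isomorphism onto its range, as required.
\end{proof}

\end{document}
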